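# Conjugacy classes of piecewise affine interval maps: a short proof, with analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galeeva, Martens and Tresser proved that the conjugacy class of an eventually expanding piecewise affine interval map lies in a hypersurface of parameter space, and that increasing essential slopes changes the class. We give a short, self-contained proof that uses no ergodic theory. It also shows that the hypersurface can be taken real analytic, which they expected but could not prove.

## 1. Introduction

### Definitions and statement

An *interval* is a compact subinterval of $N=[0,1]$ of positive length. A *lap* of a map is a maximal interval of monotonicity.

Let $\mathcal E_d$ be the set of continuous maps $f:N\to N$ such that:

- $f$ has $d+1$ laps $I_0,\dots,I_d$, numbered from left to right, and is affine on $I_i$ with slope $Df(i)\neq0$;
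- $f$ is *eventually expanding*: for some $n$, $|Df^n|>1$ wherever the derivative exists.

Write $I_i=[a_i,a_{i+1}]$ and $v_i=f(a_i)$. The parameters $(a_1,\dots,a_d,v_0,\dots,v_{d+1})$ lie in the open set $\mathcal U\subset\mathbb R^{2d+2}$ where $0<a_1<\dots<a_d<1$ and the differences $v_{i+1}-v_i$ are nonzero and alternate in sign. These differences can be varied independently, so the inverse slopes define a real-analytic submersion
$$\pi:\mathcal U\to(0,\infty)^{d+1},\qquad \pi(f)_i=\frac1{|Df(i)|}=\frac{a_{i+1}-a_i}{|v_{i+1}-v_i|}.$$

The *conjugacy class* $[f]$ consists of the maps $hfh^{-1}\in\mathcal E_d$, where $h$ is an increasing homeomorphism of $N$. Decreasing homeomorphisms are treated in §4.

Call $(K,p)$ a *periodic pair* if the intervals $K,f(K),\dots,f^{p-1}(K)$ have disjoint interiors and $f^p(K)\subset K$. The union of these intervals is a *cycle*. A map is *non-renormalizable* if its only periodic pair is its whole domain, with $p=1$. A cycle is *minimal* if $f^p|K$ is non-renormalizable. As in [GMT, §5], the index $i$ is *essential* if some minimal cycle meets the interior of $I_i$.

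**Theorem.** *Let $f\in\mathcal E_d$.*

**(a)** *There is a real-analytic codimension one submanifold $H\subset(0,\infty)^{d+1}$ containing $\pi([f])$. Hence $[f]$ lies in the real-analytic codimension one submanifold $\pi^{-1}(H)$ of parameter space. In particular, it has empty interior.*

**(b)** *If $g\in[f]$ and $|Dg(i)|\ge|Df(i)|$ for all essential $i$, then $Dg(i)=Df(i)$ for all essential $i$.*

Since (a) is a statement about slopes, it applies equally in any manifold of maps on which $\pi$ is a submersion. This is how $\mathcal E_d$ is treated in [GMT].

### Previous results

Without the word "analytic", this is the main theorem (Theorem C) of Galeeva, Martens and Tresser [GMT]. Theirs is the only proof of the full statement that I know. It develops the topology of non-renormalizable maps and constructs nice neighbourhoods of the turning points. It then characterizes the Markov property by the absence of zero-dimensional absorbing sets (their Theorem A), and excludes such sets using the Lasota–Yorke invariant density [LY] (their Theorem B). It also uses the contraction principle of [MMS].

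In general that argument yields only a *continuous* hypersurface (case 2 in [GMT, §5]). The authors close by saying that they believe conjugacy classes lie in analytic submanifolds, but were unable to prove it.

For unimodal maps, Misiurewicz and Visinescu [MV] showed that the classes form curves, and Buczolich and Keszthelyi [BK] showed that these curves are $C^1$. In Banach spaces of piecewise expanding maps, the smooth structure of topological classes was established by Baladi and Smania [BS] and by Grotta-Ragazzo and Smania [GS]. The latter work uses the spectral theory of transfer operators.

### What is new

The contributions are the short proof and, as far as I know, the analyticity in (a) for arbitrary $d$.

We keep the final idea of [GMT]: if an interval is tiled by affine preimages of itself, their relative lengths sum to 1, and this is an equation in the slopes. We replace the construction of the tiling, §§2–4 of [GMT], by two short lemmas.

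- We induce on a *lap of an iterate*, chosen by a finite minimization. Its monotone preimages are again laps, so they are automatically nested or non-overlapping.
- One induction shows that these preimages fill the lap exponentially fast. The rate gives analyticity.

No invariant measure, transfer operator, density point or theorem on wandering intervals is used. Theorem A of [GMT], which also concerns non-expanding maps, is bypassed and not reproved. Their Theorem B is recovered in §4.

Inducing schemes with exponential tails are known in much greater generality; see Young [Y] and Eslami [E]. Lemma 2 is an elementary instance of the idea behind [LY] and Chernov's growth lemmas [C], that expansion outweighs cutting. No result from any of these papers is used in the proof.

## 2. Two lemmas

Let $f\in\mathcal E_d$, and fix an iterate $F=f^k$ all of whose slopes have modulus at least 4. If $f^n$ is monotone on an interval $J$, then each $f^j(J)$ with $j<n$ lies in a lap of $f$, so $f^n$ is affine on $J$. For $n'\ge n$, each lap of $f^{n'}$ lies in a lap of $f^n$.

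Write $J\to J'$, read "$J$ leads to $J'$", if some $f^n$ with $n\ge0$ maps a subinterval of $J$ homeomorphically onto $J'$. This relation is transitive, and it holds whenever $J'\subset J$. Call an interval $P$ *recurrent* if $P\to J$ implies $J\to P$.

**Lemma 1.** *Every interval leads to a recurrent lap of $F$.*

*Proof.* If an interval $J$ contains no lap of $F$, it contains at most one turning point of $F$. So $F$ maps one of the two halves of $J$ homeomorphically onto an interval of length at least $2|J|$. Lengths cannot double forever, so every interval leads to a lap of $F$.

Among the laps of $F$ to which the given interval leads, choose one, $P$, that leads to the fewest laps of $F$. Suppose $P\to J$, and take a lap $Q$ with $J\to Q$. Every lap reached from $Q$ is reached from $P$. By minimality, $P$ and $Q$ lead to the same laps, and these include $P$. Thus $J\to Q\to P$. ∎

An interval $T$ is *good for $P$, of time $n\ge1$*, if $f^n$ maps $T$ homeomorphically onto $P$.

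**Lemma 2.** *Let $A$ and $P$ be any intervals such that $A\to J$ implies $J\to P$. Then there are $C>0$ and $\rho\in(0,1)$ such that, for every $n$, the subintervals of $A$ that are good for $P$ of time at most $n$ cover $A$ up to a set of measure at most $C\rho^n$.*

*Proof.* If $L$ is a lap of $F$ with $A\to L$, then $A\to F(L)$, so $F(L)\to P$. Hence $L$ contains a good interval. *Mark* one good interval in each such lap. The finitely many marked intervals have lengths at least some $\delta>0$ and times at most some $m$.

For an interval $J$ with $A\to J$, let $u_n(J)$ be the measure of the part of $J$ not covered by good subintervals of $J$ of time at most $m+kn$. It suffices to prove that, for all such $J$,
$$u_n(J)\le\theta^n\,(|J|+\delta),\qquad\text{where }\ \theta=\frac{1+\delta/2}{1+\delta}<1. \tag{1}$$

This is trivial for $n=0$. Assume it for $n$. Cut $J$ at the turning points of $F$. This gives $r\ge0$ whole laps and at most two other pieces. Remove the marked interval from each whole lap.

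Up to endpoints, what remains is a union of at most $2r+2$ intervals $J_\ell$, of total length at most $|J|-r\delta$. On $J_\ell$ the map $F$ is affine, with slope of modulus $s_\ell\ge4$. Good subintervals of $F(J_\ell)$ pull back to good subintervals of $J_\ell$, with time increased by $k$. Therefore
$$
\begin{aligned}
u_{n+1}(J)&\le\sum_\ell\frac{u_n(F(J_\ell))}{s_\ell}
\le\theta^n\sum_\ell\Big(|J_\ell|+\frac\delta4\Big)\\
&\le\theta^n\Big(|J|-r\delta+\frac{(r+1)\delta}2\Big)
\le\theta^n\Big(|J|+\frac\delta2\Big)
\le\theta^{n+1}(|J|+\delta).
\end{aligned}
$$
The last step uses $|J|\le1$. ∎

## 3. Proof of the theorem

### Part (a)

Fix a recurrent lap $P$ of $f^k$. A *return* is an interval $T\subset P$ that is good for $P$, taken together with its time $t(T)$.

A return $T$ of time $n$ is a lap of $f^{n+k}$. Indeed, $f^{n+k}$ is monotone on $T$, and if it were monotone on a larger interval, then $f^k$ would be monotone on an interval larger than $P$. So there are finitely many returns of each time. Moreover, if two returns of times $n\le n'$ have overlapping interiors, the second lies in the first.

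Call a return *primitive* if it lies in no return of smaller time. Distinct primitive returns have disjoint interiors, and every return lies in a primitive return of no larger time.

For a primitive return $T$ of time $n$, define $i_0,\dots,i_{n-1}$ by $f^j(T)\subset I_{i_j}$. In variables $x=(x_0,\dots,x_d)$, put
$$x^T=x_{i_0}x_{i_1}\cdots x_{i_{n-1}},\qquad \psi(x)=\sum_{T\text{ primitive}}x^T .$$
This is a power series with nonnegative integer coefficients and no constant term.

Let $g=hfh^{-1}\in[f]$ and $x=\pi(g)$. The interval $h(P)$ is recurrent for $g$. Its primitive returns are the intervals $h(T)$, with the same times and the same indices $i_j$. Hence $|h(T)|=x^T|h(P)|$. Apply Lemma 2 to $g$, with both intervals equal to $h(P)$. It gives
$$0\le 1-\sum_{T\text{ primitive},\ t(T)\le n}x^T\le C\rho^n,$$
where $C$ and $\rho<1$ depend on $g$. Consequently
$$\psi(\pi(g))=1\qquad\text{for every }g\in[f]. \tag{2}$$
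Moreover, the terms of degree $n+1$ in $\psi(x)$ sum to at most $C\rho^n$. So $\psi(sx)<\infty$ for $1<s<1/\rho$.

Thus $\pi([f])$ lies in the open set
$$\Omega=\bigcup_{z\in(0,\infty)^{d+1},\ \psi(z)<\infty}\ \ \prod_{i=0}^d\,(0,z_i).$$
A power series that converges absolutely at $z$ is analytic on the open polydisc of polyradius $z$. So $\psi$ is analytic on $\Omega$. Its gradient does not vanish there, because
$$\sum_i x_i\,\partial_i\psi(x)=\sum_{T\text{ primitive}} t(T)\,x^T>0 .$$
By the implicit function theorem, $H=\{x\in\Omega:\psi(x)=1\}$ is a real-analytic submanifold of codimension one. By (2), it contains $\pi([f])$. ∎

### Part (b)

Let $Y$ be a minimal cycle, with periodic pair $(K,p)$. By Lemma 1 we may choose the lap $P$ above so that $K\to P$. Then $P$ and all its images lie in $Y$.

*Step 1: the forward orbit of $P$ is dense in $Y$.* Some image $J=f^j(P)$ lies in $K$. By (2), $P$ has a return, say of time $t$. Then $f^t(P)\supset P$, so $f^t(J)\supset J$. Hence $R^t(J)\supset J$, where $R=f^p|K$.

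The map $R$ sends each component of $\bigcup_{n\ge0}R^n(J)$ into a component. The component $W$ containing $J$ is periodic under this action, since $R^t(W)$ meets $W$. If $q$ is its least period, then $(\overline W,q)$ is a periodic pair for $R$. Since $R$ is non-renormalizable, $\overline W=K$. So the closure of the orbit of $P$ contains $K$, and hence $Y$.

*Step 2: $x_i$ occurs in $\psi$ if and only if $Y$ meets the interior of $I_i$.* Let $Z\subset Y$ be the closure of the union of the intervals $f^j(T)$, with $T$ primitive and $0\le j<t(T)$. By (2), the primitive returns have full measure in $P$, so $Z\supset P$. It follows that $f(Z)\subset Z$, and then $Z=Y$ by Step 1. Each of these intervals $f^j(T)$ lies in a single lap of $f$. So $Y$ meets the interior of $I_i$ exactly when one of them lies in $I_i$.

*Step 3: comparison.* Let $g$ be as in (b). By Step 2, only essential variables occur in $\psi$. Hence $\pi(g)^T\le\pi(f)^T$ for every primitive $T$. By (2), both sides sum to 1, so equality holds for every $T$. This forces $\pi(g)_i=\pi(f)_i$ for every variable that occurs, that is, whenever $Y$ meets the interior of $I_i$.

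Since $Y$ was arbitrary, $|Dg(i)|=|Df(i)|$ for all essential $i$. The signs agree because $f$ and $g$ are conjugate. ∎

## 4. Complements

The proof of the theorem is complete. The following remarks relate it to other statements in [GMT].

### The Markov property

An open neighbourhood $U$ of the turning points is *nice* if each component $U_c$ contains exactly one turning point $c$, and the orbit of $\partial U$ avoids $U$. Theorem B of [GMT] says that, for non-renormalizable $f\in\mathcal E_d$, the good intervals for the components of some nice $U$ cover almost all of $N$. Lemma 2 gives this with a rate.

**Corollary.** *A non-renormalizable $f\in\mathcal E_d$ has arbitrarily small nice neighbourhoods. For each sufficiently small one, the intervals that are good for some $\overline{U_c}$, of time at most $n$, cover $N$ up to a set whose measure is exponentially small in $n$.*

*Proof.* Let $P$ be a recurrent lap of $F$. By Step 1 its orbit is dense in $N$. So every interval $J$ contains an interval $J'$ with $P\to J'$, and hence $J'\to P$. Since $P$ has a return, $f^n(J')\supset J'$ for some $n\ge1$. Thus periodic points are dense.

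Remove from $N$ a sufficiently dense finite union of periodic orbits avoiding the turning points. The remaining components that contain turning points form a nice neighbourhood, as small as we wish.

By expansion, there is a first $n\ge0$ such that $f^n(P)$ has a turning point $c$ in its interior. If $U_c$ is small enough, then $J\to P\to\overline{U_c}$ for every interval $J$. Apply Lemma 2 to the intervals $N$ and $\overline{U_c}$. ∎

### Decreasing conjugacies

If all homeomorphisms are allowed, the class of $f$ becomes $[f]\cup[\tilde f]$, where $\tilde f(y)=1-f(1-y)$. Part (b) then holds with the laps matched by the conjugacy.

Part (a) still gives a single analytic hypersurface in parameter space. It suffices to show that if $[f]\ne[\tilde f]$, then neither class meets the closure of the other. They then have disjoint open neighbourhoods, and we take the union of the two hypersurfaces restricted to these neighbourhoods.

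Label each lap of $f^n$ by its itinerary $(i_0,\dots,i_{n-1})$. Distinct laps have distinct labels, and the occurrence of a given label persists under small perturbations. Suppose that a map in $[\tilde f]$ is a limit of maps in $[f]$. Then $f$ and $\tilde f$ have the same signs of slopes, and every label of $\tilde f$ is a label of $f$. Since $f^n$ and $\tilde f^n$ have equally many laps, their labels coincide.

Labels and signs determine the order of the laps, and the lengths of the laps tend uniformly to zero as $n\to\infty$. Matching laps with equal labels therefore defines an increasing conjugacy, so $[f]=[\tilde f]$. The other case is symmetric.

### The meaning of "essential"

We used the formal definition that accompanies Theorem C in [GMT, §5]. The introduction of [GMT] speaks more loosely of laps whose interiors meet the non-wandering set. Read literally, that version would make (b) false.

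For $0<a<1$, consider the map whose graph has vertices
$$(0,0),\quad (a/2,a),\quad (a,0),\quad ((1+a)/2,1),\quad (1,0).$$
These maps have the same labels and signs, so they are all conjugate. Their slopes are $2,\,-2,\,2/(1-a),\,-2/(1-a)$, and each of the last two laps has a fixed point in its interior.
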